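# Planar plasma sheaths of arbitrary amplitude are stable under the Bohm criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plasma sheath is a stationary boundary layer of the ion Euler–Poisson system. Under the Bohm criterion it exists for every negative wall potential, but its stability has been proved only for small potentials. We remove this restriction in one space dimension. Every such sheath is nonlinearly asymptotically stable, at every positive ion temperature, including when the Bohm criterion holds with equality. The wall may be held at a fixed potential or may float. We also justify the quasineutral limit with time-dependent sheaths of arbitrary amplitude. The main new ingredient is a chain of monotonicity formulas that excludes all eigenvalues in the closed right half-plane.

## 1. Introduction

The plasma occupies $x<0$ and the wall is at $x=0$. The ion density $\varrho$, the ion velocity $u$ and the electrostatic potential $-\varphi$ satisfy

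$$
\varrho_t+(\varrho u)_x=0,\qquad u_t+uu_x+K(\log\varrho)_x=\varphi_x,\qquad \varphi_{xx}=\varrho-e^{-\varphi},\tag{1}
$$

with $(\varrho,u,\varphi)\to(1,j,0)$ as $x\to-\infty$. Here $K\ge0$ is the ratio of the ion and electron temperatures. The *Bohm criterion* [3] is

$$
j\ge c:=\sqrt{K+1}.
$$

The flow leaves the domain supersonically, so only $\varphi$ needs a boundary condition. We consider either of

$$
\text{(D)}\quad \varphi(t,0)=\phi_b,\qquad\qquad \text{(F)}\quad \big(\varphi_{xt}+\varrho u-u_ee^{-\varphi}\big)(t,0)=0 .
$$

Condition (F) describes a floating wall, charged by the ion and electron currents. Its stationary value is $\phi_b=\log(u_e/j)$.

For every $j\ge c$ and $\phi_b>0$ there is a unique monotone stationary solution $(\rho,U,\phi)$ with $\phi(0)=\phi_b$. We call it the *sheath*.

### Previous results

Ambroso, Méhats and Raviart [2] constructed sheaths on an interval, and Ambroso [1] observed their stability numerically. The main rigorous stability results are the following.

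- Suzuki [13] settled existence on the half-line. He proved stability under a condition slightly stronger than Bohm's.
- Nishibata, Ohnawa and Suzuki [11] proved stability under the Bohm criterion itself, including $j=c$, in dimensions one to three and with decay rates.
- Ohnawa [12] treated the floating wall, and Duan, Yin and Zhu [6] the non-isentropic system.
- Suzuki and Takayama [14] proved existence and stability for curved walls given by a graph.
- Gérard-Varet, Han-Kwan and Rousset [8] justified the quasineutral limit with a sheath in a half-space.

To my knowledge, all previous stability theorems for these sheaths assume that the amplitude $\phi_b$ is sufficiently small. Physical sheaths are not small. At a floating wall $u_e=\sqrt{m_i/2\pi m_e}$, so for $j=1$ one has $\phi_b\approx2.8$ in hydrogen and $\phi_b\approx4.7$ in argon. Biased electrodes give much larger values.

### Results

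The eigenvalue problem for the linearization of (1) at the sheath is

$$
\lambda n+m'=0,\qquad \lambda v+(Uv+Kn/\rho)'=\sigma',\qquad \sigma''=e^{-\phi}\sigma+n,\qquad m:=Un+\rho v.\tag{2}
$$

**Theorem 1 (spectral stability).** *Let $K\ge0$, $j\ge c$, $\phi_b>0$ and $\operatorname{Re}\lambda\ge0$. Let $(n,v,\sigma)$ solve (2), with $(n,v,\sigma,\sigma')\in L^2(-\infty,0)$. If $\lambda\ne0$, then*

$$
\operatorname{Re}\big[\bar\sigma\,(\sigma'+m/\lambda)\big](0)\ \ge\ \int_{-\infty}^0\Big(e^{-\phi}|\sigma|^2+\tfrac12|\sigma'|^2\Big)dx .\tag{3}
$$

*If $\lambda=0$, the solution is a multiple of $(\rho',U',\phi')$. In both cases the solution vanishes if it satisfies either linearized boundary condition,*

$$
\sigma(0)=0\qquad\text{or}\qquad(\lambda\sigma'+m+j\sigma)(0)=0 .
$$

Put $s=1-x\ge1$ and $\|f\|_{H^k_w}^2=\sum_{l\le k}\int w|\partial_x^lf|^2dx$. We use either of the weights

$$
w=s^4\quad(j\ge c),\qquad\qquad w=e^{\beta s}\quad(j>c,\ 0<\beta\le\beta_0),\tag{4}
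$$

where $\beta_0=\beta_0(K,j)\le1$ is small. Write the perturbation as

$$
W=(r,v)=(\log(\varrho/\rho),\,u-U),\qquad \sigma=\varphi-\phi .
$$

**Theorem 2 (nonlinear stability).** *Let $K>0$, $j\ge c$ and $\phi_b>0$ be arbitrary, and let $w$ be as in (4). There are $\delta,C>0$ such that, if $\|W(0)\|_{H^2_w}\le\delta$, then (1), (D) has a unique global solution with $W\in C([0,\infty);H^2_w)\cap C^1([0,\infty);H^1_w)$. It satisfies*

$$
\sup_{t\ge0}\big(\|W\|^2_{H^2_w}+\|\sigma\|^2_{H^4_w}\big)+\int_0^\infty\|W\|_{H^2}^2\,dt\le C\|W(0)\|^2_{H^2_w},
$$

*and $\|(W,\sigma)(t)\|_{L^\infty}\to0$ as $t\to\infty$. For the exponential weight, $\|W(t)\|_{H^2_w}+\|\sigma(t)\|_{H^4_w}$ decays exponentially.*

*The same holds for (F) with any $u_e>j$, with $|\sigma_x(0,0)|$ added to the norm of the data.*

For the quasineutral limit, replace $\varphi_{xx}$ by $\varepsilon^2\varphi_{xx}$ in (1) and call the result $(1)_\varepsilon$. Its formal limit is the Euler system with pressure $c^2\varrho$, together with $\varphi=-\log\varrho$. Write $Z=(\log\varrho,u,\varphi)$.

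**Theorem 3 (quasineutral limit).** *Let $K>0$. Let $Z^0=(\log\varrho^0,u^0,-\log\varrho^0)$ solve the limit system on $[0,T']\times\mathbb R$, and suppose it differs from a constant by an element of $C([0,T'];H^k)$ for every $k$. Let $T<T'$ and $\phi_{\rm w}\in C^1([0,T])$, and assume*

$$
u^0(t,0)>c,\qquad \phi_{\rm w}(t)>-\log\varrho^0(t,0)\qquad(0\le t\le T).
$$

*Let $S(t,\cdot)$ be the sheath, written in the variables $Z$, with end state $Z^0(t,0)$ and wall value $\phi_{\rm w}(t)$. For small $\varepsilon$, system $(1)_\varepsilon$ has a classical solution on $[0,T]\times(-\infty,0]$ with $\varphi(t,0)=\phi_{\rm w}(t)$ and*

$$
\big|Z^\varepsilon(t,x)-Z^0(t,x)-S(t,x/\varepsilon)+Z^0(t,0)\big|\le C\sqrt\varepsilon .
$$

**Scope.** These theorems are one-dimensional, whereas [8, 11, 14] allow transverse perturbations of small sheaths. I do not prove transverse stability of large sheaths. The constants depend on $\phi_b$.

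**Method.** Earlier proofs absorb the terms produced by the variation of the sheath, and this requires smallness. We first prove Theorem 1 by exact identities (Section 3). An energy estimate is then needed only modulo a compact error, which Theorem 1 removes (Section 4).

The energy functional of Section 4 is that of [11, 13], and the use of convective weights goes back to Goodman [9]. Passing from spectral to nonlinear stability follows the general strategy used for large viscous boundary layers [10].

Below, $C$ and $c_0$ denote large and small positive constants, and $\langle y,z\rangle=\operatorname{Re}(y\bar z)$.

## 2. The sheath

The stationary equations give $\rho=j/U$ and $\phi=\frac12(U^2-j^2)-K\log(U/j)$. Put

$$
\theta=e^{-\phi},\qquad E=\phi',\qquad A=U^2-K,\qquad q=\theta/\rho .
$$

Since $d\phi/dU=A/U$, the velocity $U\ge j$ is an increasing function of $\phi\ge0$. The Bohm criterion gives $A>1$ for $\phi>0$, so $d\log q/d\phi=-1+1/A<0$. Hence $\rho>\theta$, and the sheath is the solution of

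$$
\phi'=\Big(2\int_0^\phi(\rho-\theta)\,d\phi\Big)^{1/2},\qquad\phi(0)=\phi_b .
$$

We will repeatedly use

$$
E>0,\quad E'=\rho-\theta>0,\quad UE=AU',\quad \theta'=-E\theta,\quad \rho'=-\rho U'/U,\quad A\ge1.\tag{5}
$$

If $j>c$, then $\rho-\theta\sim\mu_0^2\phi$ as $\phi\to0$, where $\mu_0^2=1-1/(j^2-K)$. So $\phi$, $E$ and $E'$ are comparable to $e^{\mu_0x}$.

If $j=c$, then $\rho-\theta\sim c^2\phi^2$. So, as $x\to-\infty$,

$$
\phi\sim\frac6{c^2s^2},\qquad U-c\sim\frac6{cs^2},\qquad E\asymp s^{-3},\qquad E'\asymp s^{-4}.\tag{6}
$$

In both cases the $k$-th derivative of $(\rho-1,U-j,\phi)$ is $O(s^{-2-k})$, and $\mu:=E'/E$ is bounded.

**Lemma 4.** *The function $\mu_1:=(UU')'/(UU')$ satisfies $0\le\mu_1\le\mu$.*

*Proof.* From $UU'=EU^2/A$ we get $\mu_1=\mu-2KE/A^2\le\mu$. Since $q$ decreases with $\phi$ and $\rho\,d\phi=j(1-K/U^2)\,dU$,

$$
\frac{E^2}2=\int_0^\phi(1-q)\rho\,d\phi\le(1-q)\,j\int_{\sqrt K}^U\Big(1-\frac K{y^2}\Big)dy=E'\,(U-\sqrt K)^2 .
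$$

As $4K\le(U+\sqrt K)^2$, this gives $2KE^2\le E'A^2$, which is $\mu_1\ge0$. ∎

## 3. Proof of Theorem 1

Put $\kappa=\operatorname{Re}\lambda\ge0$. Since $A>0$, (2) is a first-order system with bounded coefficients for $y=(n,v,\sigma,\sigma')$. An $L^2$ solution therefore tends to zero at $-\infty$.

The Wronskian $h=E\sigma'-E'\sigma$ satisfies

$$
h'=En-\rho'\sigma,\tag{7}
$$

because $E''=\rho'+\theta E$.

Suppose $\lambda=0$. Integrating (2) gives $m=0$ and $Uv+Kn/\rho=\sigma$, so $An=-\rho\sigma$. By (5) and (7), $h'=0$, and hence $h=0$. Thus $\sigma$ is a multiple of $E$, and it determines $n$ and $v$. Either boundary condition forces $\sigma(0)=0$, so the multiple is zero.

From now on $\lambda\ne0$.

### Step 0. Decay at infinity

We claim that

$$
|y(x)|^2=o(E'(x))\qquad(x\to-\infty).\tag{8}
$$

We use a standard fact of asymptotic integration [4]. Suppose $y'=(L+L_1(x))y$, where $L_1$ is integrable and tends to zero at $-\infty$, and the imaginary eigenvalues of the constant matrix $L$ are simple. Then a solution tending to zero at $-\infty$ is $O(e^{\alpha x})$ for every $\alpha$ below the least positive real part of an eigenvalue of $L$.

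Here the eigenvalues $\nu$ of $L$ solve

$$
(\lambda+j\nu)^2=K\nu^2+\frac{\nu^2}{1-\nu^2}.
$$

An imaginary root $\nu=ik$ has $k\neq0$ and $i\lambda=jk\pm k\sqrt{K+(1+k^2)^{-1}}$. For $k\ne0$ these two functions of $k$ are distinct and have positive derivative, since $j\ge c$. So imaginary roots are simple, and $y$ decays exponentially. This proves (8) when $j=c$.

When $j>c$, it suffices to show that $\alpha=\operatorname{Re}\nu\in(0,1)$ implies $\alpha>\mu_0/2$. The function $N(z)=\frac12(|z|+\operatorname{Re}z)$ is subadditive, and $N(z^2)=(\operatorname{Re}z)^2$. Using $1-\alpha^2\le|1-\nu^2|\le1+|\nu|^2$, we find

$$
N\Big(\frac{\nu^2}{1-\nu^2}\Big)=\frac{|\nu|^2|1-\nu^2|+\operatorname{Re}\nu^2-|\nu|^4}{2|1-\nu^2|^2}\le\frac{\alpha^2}{(1-\alpha^2)^2}.
$$

Applying $N$ to the equation for $\nu$ gives $j^2\le K+(1-\alpha^2)^{-2}$. Hence $2\alpha^2\ge\mu_0^2$, and (8) follows.

### Step 1. New unknowns

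Define

$$
\begin{aligned}
&M=m/\lambda,&&Q=\sigma'+M,&&\Gamma=EQ+\theta\sigma,&&V=\rho v+U'M,\\
&B=jv+Kn,&&R=B+EM,&&P=\Gamma-R .
\end{aligned}
$$

Physically, $M/\rho$ is the ion displacement and $\lambda Q$ is the sum of the ion current and the displacement current.

From (2) and (5),

$$
M'=-n,\quad Q'=\theta\sigma,\quad B=Um+AM',\quad V=m+(UM)',\quad UR=AV+Km,\tag{9}
$$

and

$$
\Gamma'=E'Q+\theta\sigma'=\rho Q-\theta M=\mu\Gamma+\theta h/E .\tag{10}
$$

The second equation of (2) reads $\lambda v+(B/\rho)'=\sigma'$. Therefore

$$
B'=\rho\sigma'-\lambda\rho v-U'B/U=\rho\sigma'-\lambda V-EM' .
$$

Adding $(EM)'$, and also multiplying the formula for $V$ in (9) by $\lambda$, we obtain

$$
R'=\Gamma'-\lambda V,\qquad (Um)'=\lambda(V-m).\tag{11}
$$

### Step 2. The first monotone quantity

By (11) and the last identity in (9),

$$
\big(|R|^2+K|m|^2\big)'=2\langle R,\Gamma'\rangle-\frac{2\kappa A}U|V|^2-\frac{2K}U(\kappa+U')|m|^2 .
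$$

So $\mathcal G:=|\Gamma|^2-|R|^2-K|m|^2$ satisfies $\mathcal G'\ge2\langle\Gamma',P\rangle+2\kappa E|V|^2/U'$. Insert the last form of (10), and use $2\langle\Gamma,P\rangle=|\Gamma|^2-|R|^2+|P|^2\ge\mathcal G$. This gives

$$
\Big(\frac{\mathcal G}E\Big)'\ge\frac{2\theta}{E^2}\langle h,P\rangle+\frac{2\kappa}{U'}|V|^2 .\tag{12}
$$

We show that each term on the right dominates a derivative. For the second term, (9) gives

$$
(U|M|^2)'=2\langle M,V\rangle-(2\kappa+U')|M|^2\le|V|^2/U' .\tag{13}
$$

For the first term, (7) and the identity $h+\rho\sigma=\Gamma-EM=P+B$ give

$$
(Uh)'=U'(h+\rho\sigma+An)=U'(P+Um).
$$

Thus $\eta=h/U'$ satisfies $\eta'+\mu_1\eta=P/U+m$. Split $\eta=X+Y$, where

$$
X=(P-Um)/\lambda .
$$

By (11), $X'=m$. Consequently

$$
X'=\frac{P-\lambda X}U,\qquad Y'=\frac PU-\mu_1(X+Y).
$$

Let $p=\theta UU'/E^2$. By Lemma 4, $p'=-(E+2\mu-\mu_1)p\le-\mu_1p$. Hence

$$
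\big(p(|X|^2+|Y|^2)\big)'\le\frac{2\theta}{E^2}\langle h,P\rangle-\mu_1p\,\big(|X|^2+|Y|^2+2\langle Y,X+Y\rangle\big).\tag{14}
$$

The last bracket equals $|X+Y|^2+2|Y|^2$, and $\mu_1\ge0$. By (12)–(14),

$$
\frac{\mathcal G}E-2\kappa U|M|^2-p\,(|X|^2+|Y|^2)\quad\text{is nondecreasing in }x .
$$

This quantity is $O(|y|^2/E)$, because $p=O(1/E)$ and $\eta=(A/U)(\sigma'-\mu\sigma)$. By (8) it tends to zero at $-\infty$, so it is nonnegative. In particular,

$$
|\Gamma|^2-|R|^2\ge2\kappa UE|M|^2 .\tag{15}
$$

### Step 3. The second monotone quantity

Put $\mathcal S=\langle\sigma,Q\rangle$, $\mathcal T=|Q|^2-|M|^2$ and

$$
\begin{aligned}
\mathcal K&=2\langle Q,\Gamma\rangle-2\langle M,R\rangle-E\mathcal T-2\kappa U|M|^2\\
&=2\theta\mathcal S-2\langle M,B\rangle+E\mathcal T-2\kappa U|M|^2 .
\end{aligned}
$$

Expanding the squares in (15) gives

$$
|B|^2\le\theta^2|\sigma|^2+E\mathcal K.\tag{16}
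$$

Differentiate the first expression for $\mathcal K$, using (9) and (11):

$$
\mathcal K'=2\langle Q-M,\Gamma'\rangle-E'\mathcal T+2\theta^2|\sigma|^2+2\langle M,\lambda V\rangle-2\langle M',B\rangle-2\kappa(U|M|^2)' .
$$

Three identities simplify this expression.

- By (10), $2\langle Q-M,\Gamma'\rangle-E'\mathcal T=(\rho+\theta)|\sigma'|^2$.
- By the equality in (13),
$$\langle M,\lambda V\rangle=2\kappa\langle M,V\rangle-\langle m,V\rangle=\kappa(U|M|^2)'+2\kappa^2|M|^2-\langle m,\rho v\rangle .$$
- Since $A\rho v=UB-Km$ and $AM'=B-Um$,
$$\langle m,\rho v\rangle+\langle M',B\rangle=(|B|^2-K|m|^2)/A .$$

Therefore

$$
\mathcal K'=(\rho+\theta)|\sigma'|^2+2\theta^2|\sigma|^2+4\kappa^2|M|^2-\frac2A\big(|B|^2-K|m|^2\big).
$$

By (16) and $A\ge1$, we get $\mathcal K'\ge-2E\mathcal K/A=-2U'\mathcal K/U$. So $U^2\mathcal K$ is nondecreasing. It vanishes at $-\infty$, and hence $\mathcal K\ge0$.

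### Step 4. A cooperative system

By (9), $(|Q|^2)'=2\theta\mathcal S$ and $2\langle M,B\rangle=2\kappa U|M|^2+A(|M|^2)'$. Together with $\sigma'=Q-M$, these give

$$
A\mathcal T'+E\mathcal T=2(A-1)\theta\mathcal S+\mathcal K+4\kappa U|M|^2,\qquad
\mathcal S'=\tfrac12\mathcal T+\theta|\sigma|^2+\tfrac12|\sigma'|^2 .\tag{17}
$$

In particular,

$$
(U\mathcal T)'\ge2U(1-1/A)\,\theta\,\mathcal S,\qquad \mathcal S'\ge\tfrac12\mathcal T .
$$

By (5), the pair $(E,2E')$ in place of $(\mathcal S,\mathcal T)$ satisfies both relations with equality. So for $\epsilon>0$ the inequalities also hold for $\mathcal S_\epsilon=\mathcal S+\epsilon E$ and $\mathcal T_\epsilon=\mathcal T+2\epsilon E'$.

By (8), both $\mathcal S_\epsilon$ and $\mathcal T_\epsilon$ are positive near $-\infty$. As long as both are positive, $\mathcal S_\epsilon$ and $U\mathcal T_\epsilon$ are nondecreasing. They therefore stay positive up to the wall. Letting $\epsilon\to0$ gives $\mathcal T\ge0$, and integrating the second identity in (17) gives (3).

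Finally, the Dirichlet condition gives $\mathcal S(0)=0$. The floating condition reads $j\sigma=-\lambda Q$ at $x=0$, so $\mathcal S(0)=-\kappa|Q(0)|^2/j\le0$. In both cases (3) forces $\sigma=0$. Then $n=0$, the constant $m$ vanishes, and $v=0$. ∎

## 4. The linear estimate

From now on $K>0$. We treat (D) first and return to (F) at the end of Section 5.

### 4.1. An energy identity

**Lemma 5.** *Let $u(t,x)$ and $\gamma(t,x)>0$ be given, and suppose*

$$
r_t+ur_x+v_x=g_1,\qquad v_t+uv_x+Kr_x-\sigma_x=g_2,\qquad\gamma\sigma_{xx}-\sigma-r=g_3 .
$$

*Then $\mathcal E_t+\mathcal F_x=\mathcal R$, where*

$$
\begin{aligned}
\mathcal E&=\tfrac12(c^2r^2+v^2)+\tfrac\gamma2(Kr_x^2+v_x^2),\\
\mathcal F&=u\mathcal E+Krv+K\gamma r_xv_x-v\sigma,\\
\mathcal R&=\tfrac12u_x(c^2r^2+v^2)+\tfrac12(\gamma_t+u\gamma_x-\gamma u_x)(Kr_x^2+v_x^2)+K\gamma_xr_xv_x\\
&\quad+c^2rg_1+vg_2+\gamma(Kr_xg_{1x}+v_xg_{2x})+v_xg_3 .
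\end{aligned}
$$

*With $z=v+cr$ and $\zeta=\sigma+r$, one has $\mathcal F=\mathcal F_+-\frac{c\gamma}2(\sigma^2)_{xx}+c\sigma g_3$, where*

$$
\mathcal F_+=\Big[\tfrac c2z^2-z\zeta+c\zeta^2\Big]+\tfrac{u-c}2(c^2r^2+v^2)+\gamma\Big[\tfrac u2(Kr_x^2+v_x^2)+Kr_xv_x+c\sigma_x^2\Big].
$$

*Proof.* Multiply the first two equations by $c^2r$ and $v$, multiply their $x$-derivatives by $K\gamma r_x$ and $\gamma v_x$, and add. Then use

$$
v\sigma_x+\gamma v_x\sigma_{xx}=(v\sigma)_x+rv_x+v_xg_3 .
$$

For the decomposition of $\mathcal F$, write $-v\sigma=rv-z\zeta+c\zeta^2-c\sigma\zeta$, and substitute $\zeta=\gamma\sigma_{xx}-g_3$ in the last term. ∎

For $u>\sqrt K$, both brackets in $\mathcal F_+$ are positive definite, and

$$
\mathcal F\ge c_0(|W|^2+|W_x|^2)-C\sigma^2 .\tag{18}
$$

Let $a(x)>0$ be a weight and $b=-a'$. If $\sigma=0$ and $u>\sqrt K$ at the wall, then $\mathcal F\ge0$ there. Integration by parts gives

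$$
\frac d{dt}\int a\mathcal E+\int\Big(b\mathcal F_+-\frac c2(b\gamma)_{xx}\sigma^2+cb\sigma g_3-a\mathcal R\Big)\le0 .\tag{19}
$$

At limited regularity, such inequalities hold after integration in time, by the usual mollification argument.

### 4.2. Dissipation modulo a compact term

With $n=\rho r$, the linearized system with sources is

$$
\begin{gathered}
r_t+Ur_x+v_x-\frac{U'}Uv=f_1+F_1,\qquad v_t+Uv_x+Kr_x+U'v-\sigma_x=f_2+F_2,\\
\sigma_{xx}-\theta\sigma=\rho r+f_3,\qquad\sigma(t,0)=0 .
\end{gathered}\tag{20}
$$

The sources $f$ and $F$ will be measured in different norms. Let $\iota=1/s$ if $w=s^4$, and $\iota=1$ if $w=e^{\beta s}$. Define

$$
\begin{aligned}
\mathcal D&=\int w\iota\,\big(|W_x|^2+|\sigma_x|^2+|\sigma+r|^2+\iota^2|W|^2\big),\\
[f]^2&=\int w\Big(\iota^{-3}(|f_1|^2+|f_2|^2)+\iota^{-1}(|f_{1x}|^2+|f_{2x}|^2+|f_3|^2)\Big).
\end{aligned}
$$

Take $a=we^{-\Lambda/s}$, with $\Lambda$ large and fixed below. Then

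$$
a\asymp w,\qquad b\asymp w\iota,\qquad b\ge\Lambda s^{-2}a .
$$

Equip $\mathcal H=H^1_w\times H^1_w$ with the equivalent Hilbert norm $\|W\|^2_{\mathcal H}=\int a\mathcal E$, where $\gamma=1$.

**Lemma 6.** *Solutions of (20) satisfy*

$$
\frac d{dt}\|W\|_{\mathcal H}^2+c_0\mathcal D\le C\|W\|^2_{L^2}+C[f]^2+2(F,W)_{\mathcal H}.\tag{21}
$$

*Proof.* Apply (19) with $u=U$ and $\gamma=1$, so that $g_3=(\theta-1)\zeta+E'r+f_3$. The source $F$ contributes $2(F,W)_{\mathcal H}$, and $f$ contributes at most $C[f]\mathcal D^{1/2}$. The rest of $\mathcal R$ is

$$
U'\Big(\frac{c^2}2r^2-\frac12v^2+\frac{c^2}Urv\Big)+O(s^{-3})|W_x|^2+O\big(s^{-4}|W|+s^{-2}|\zeta|\big)|W_x| .
$$

Choose $\Lambda$ so large that $b\mathcal F_+$ absorbs $a$ times the second term. Apply Young's inequality to the third term, using $a\le Csb$. The integrand in (19), without the sources, is then at least

$$
c_0b\,(|W_x|^2+\sigma_x^2+z^2+\zeta^2)+I,
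$$

where

$$
\begin{aligned}
I={}&\frac{U-c}2\,b\,(c^2r^2+v^2)-\frac c2b''\sigma^2-aU'\Big(\frac{c^2}2r^2-\frac12v^2+\frac{c^2}Urv\Big)\\
&-Cb\,(s^{-2}|\zeta|+s^{-4}|W|)(|W|+|\sigma|).
\end{aligned}
$$

Suppose $w=s^4$. For large $s$ we have

$$
U-c\ge\frac5{cs^2},\qquad b''=(6+o(1))\frac b{s^2},\qquad 0\le aU'\le C\frac b{s^2}.
$$

Substitute $v=z-cr$ and $\sigma=\zeta-r$. When $z=0$, the term containing $U'$ equals $aU'c^3r^2/U\ge0$. Hence

$$
I\ge bs^{-2}\Big[(2c-o(1))r^2-C(|r|+|z|+|\zeta|)(|z|+|\zeta|)\Big].
$$

Suppose instead $w=e^{\beta s}$. Then $U-c\ge j-c>0$, $b''=(\beta^2+o(1))b$ and $aU'=o(b)$. For small $\beta$, the first term of $I$ and the term $c_0b\zeta^2$ absorb the others when $s$ is large.

In both cases the integrand dominates a multiple of the density of $\mathcal D$ for $s\ge L$, with $L$ large. For $s\le L$ it does so up to an error $C(|W|^2+\sigma^2)$. Finally, $\|\sigma\|_{L^2}\le C(\|r\|_{L^2}+\|f_3\|_{L^2})$, since $\inf\theta>0$. ∎

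### 4.3. Removing the compact term

**Proposition 7.** *Every solution $W\in C([0,T];\mathcal H)$ of (20) with $F=0$ satisfies*

$$
\sup_{[0,T]}\|W\|_{\mathcal H}^2+\int_0^T\mathcal D\,dt\le C\Big(\|W(0)\|_{\mathcal H}^2+\int_0^T[f]^2dt\Big),
$$

*with $C$ independent of $T$. For the exponential weight, $\beta_0$ and $C$ can be chosen locally uniformly in $j>c$, $\phi_b>0$ and $\beta\in(0,\beta_0]$.*

*Proof.* The principal part of (20) consists of two transport equations with positive speeds $U\pm\sqrt K$. It generates a strongly continuous semigroup on $\mathcal H$. The remaining terms are bounded on $\mathcal H$, because $(\partial_x^2-\theta)^{-1}$ maps $L^2_w$ to $H^2_w$. So (20) defines a semigroup. Call its generator $\mathcal A$.

*Resolvent estimate.* Replace $\partial_t$ by $\lambda$ in (20), with $\kappa=\operatorname{Re}\lambda>0$. Applying (21) to the real and imaginary parts of $e^{\lambda t}W$ gives

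$$
\kappa\|W\|^2_{\mathcal H}+c_0\mathcal D\le C\|W\|_{L^2}^2+C[f]^2+\kappa^{-1}\|F\|_{\mathcal H}^2 .\tag{22}
$$

We claim that, uniformly for $\kappa>0$,

$$
\kappa\|W\|^2_{\mathcal H}+\mathcal D\le C\big([f]^2+\kappa^{-1}\|F\|^2_{\mathcal H}\big).\tag{23}
$$

If not, there is a sequence of solutions with $\|W_k\|_{L^2}=1$ and $[f_k]^2+\kappa_k^{-1}\|F_k\|^2_{\mathcal H}\to0$. By (22), $\kappa_k$ and $\mathcal D_k$ are bounded, so $F_k\to0$. The equations then bound $\lambda_kW_k$ in $L^2$, so $\lambda_k$ is bounded.

Since $w\iota^3\to\infty$ at $-\infty$, the bound on $\mathcal D_k$ makes $(W_k)$ precompact in $L^2$. A subsequence converges to a nonzero $L^2$ solution of (2), with $\operatorname{Re}\lambda\ge0$ and $\sigma(0)=0$. This contradicts Theorem 1 and proves (23).

The constants in Lemma 6 are locally uniform in the parameters when $j>c$. Letting the parameters vary along the sequence gives the same uniformity in (23).

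*Zero initial data.* With $f=0$, (23) gives $\|W\|_{\mathcal H}\le C\kappa^{-1}\|(\lambda-\mathcal A)W\|_{\mathcal H}$. By continuation from large $\lambda$, the open right half-plane lies in the resolvent set. The resolvent is bounded on each half-plane $\kappa\ge\kappa_0>0$. By the Gearhart–Prüss theorem [7, Theorem V.1.11], the semigroup has growth bound at most zero.

Let $W(0)=0$, and extend $f$ by zero for $t>T$. We may take the Laplace transform on any line $\kappa>0$. Plancherel's theorem and (23), followed by $\kappa\to0$, give $\int\mathcal D\,dt\le C\int[f]^2dt$.

*General initial data.* Let $W^1$ solve (20) with initial value $W(0)$, with $f=0$, and with the damping term $F=-\Lambda_1e^xW^1$. Since $|Krr_x+vv_x|\le\mathcal E$,

$$
(e^xW,W)_{\mathcal H}\ge\frac12\int ae^x\mathcal E .
$$

For large $\Lambda_1$, this term and $\frac12c_0\mathcal D$ together absorb the $L^2$ term in (21). Hence $\int\mathcal D(W^1)\,dt\le C\|W(0)\|^2_{\mathcal H}$.

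The difference $W-W^1$ has zero initial value and source $f+\Lambda_1(e^xW^1,0)$. Also $[(e^xW^1,0)]^2\le C\mathcal D(W^1)$. The previous case now bounds $\int\mathcal D(W)\,dt$. Integrating (21) bounds $\sup\|W\|_{\mathcal H}^2$. ∎

## 5. Proof of Theorem 2

The perturbation solves (20) with $F=0$ and

$$
f_1=-vr_x,\qquad f_2=-vv_x,\qquad f_3=\rho(e^r-1-r)+\theta(1-e^{-\sigma}-\sigma).
$$

For small $r$, the implicit function theorem solves the Poisson equation, with $\|\sigma\|_{H^4_w}\le C\|r\|_{H^2_w}$. We thus have a symmetrizable hyperbolic system with outgoing characteristics and a Lipschitz lower-order source. By the standard local theory (see [11, 13]), it has a unique solution in $C_tH^2_w\cap C^1_tH^1_w$, which continues as long as its $H^2_w$ norm stays small. It remains to prove an a priori bound.

Let $N=\sup_{[0,T]}\|W\|_{H^2_w}$ be small, and put $\mathcal D_2=\int w\iota|W_{xx}|^2$. Sobolev's inequality gives

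$$
|W|+|W_x|+|\sigma|\le CNw^{-1/2}\le CNs^{-2}.
$$

It follows that $[f]^2\le CN^2(\mathcal D+\mathcal D_2)$. By Proposition 7,

$$
\sup_{[0,T]}\|W\|^2_{H^1_w}+\int_0^T\mathcal D\le C\|W(0)\|_{H^1_w}^2+CN^2\int_0^T(\mathcal D+\mathcal D_2).\tag{24}
$$

Next apply Lemma 5 to $(r_x,v_x,\sigma_x)$, with $u=U+v$ and $\gamma=1$. Denote the resulting quantities by $\mathcal E_1,\mathcal F_1,\mathcal R_1$. The sources are

$$
g_1=-u_xr_x+(U'v/U)_x,\qquad g_2=-u_xv_x-(U'v)_x,
$$

$$
g_3=\big(\rho(e^r-1)+\theta(1-e^{-\sigma})-r-\sigma\big)_x .
$$

The pointwise bound above and the decay of the profile give

$$
|\mathcal R_1|\le Cs^{-2}\big(|W_{xx}|^2+|W_x|^2+\sigma_x^2\big)+Cs^{-4}\big(|W|^2+\sigma^2\big).
$$

By (18), $\mathcal F_1\ge c_0|W_{xx}|^2-C\sigma_x^2$. At the wall, $\sigma_x^2\le C\|r\|_{L^2}^2\le C\mathcal D$. Integrate against $a$, enlarging $\Lambda$ so that $b\mathcal F_1$ absorbs the $|W_{xx}|^2$ term in $a\mathcal R_1$. We obtain

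$$
\frac d{dt}\int a\mathcal E_1+c_0\mathcal D_2\le C\mathcal D .
$$

Combining this with (24), for small $N$,

$$
\sup_{[0,T]}\|W\|_{H^2_w}^2+\int_0^T(\mathcal D+\mathcal D_2)\,dt\le C\|W(0)\|^2_{H^2_w}.\tag{25}
$$

This proves global existence and the stated bound. The function $\|W(t)\|^2_{H^1}$ is integrable and Lipschitz in $t$, so it tends to zero. Hence $(W,\sigma)\to0$ in $L^\infty$.

For the exponential weight, $\mathcal D+\mathcal D_2\ge\|W\|_{H^2_w}^2$. Estimate (25) holds from any starting time, so

$$
\tau\|W(t+\tau)\|^2_{H^2_w}\le C\int_t^{t+\tau}\|W\|^2_{H^2_w}\le C^2\|W(t)\|^2_{H^2_w}.
$$

Taking $\tau=2C^2$ and iterating gives exponential decay.

**The floating wall.** Add the unknown $\xi(t)=\sigma_x(t,0)$. It satisfies

$$
\xi'+\big(\rho v+jr+j\sigma\big)(t,0)=f_4,\qquad f_4=O(|W|^2+\sigma^2)\big|_{x=0}.
$$

The potential now solves a Neumann problem, and the elliptic estimates hold with $|\xi|$ added on the right. Add $|\xi|^2$ to $\mathcal D$ and to each squared norm of $W$, and add $|f_4|^2$ to $[f]^2$.

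The derivative of $\xi^2$ and the new boundary terms in (19) are bounded by

$$
C\big(|W|+|\sigma|+|\xi|+|f_4|\big)\big(|\sigma|+|\xi|\big)\Big|_{x=0}\le\epsilon\mathcal D+C_\epsilon\big(\|W\|_{L^2}^2+\xi^2+[f]^2\big).
$$

So Lemma 6 holds on $\mathcal H\oplus\mathbb R$. In the compactness argument, the limit satisfies the linearized floating condition and is again excluded by Theorem 1. In the auxiliary problem for $W^1$, we also damp $\xi$ by the term $-\Lambda_1\xi$. The rest of the proof is unchanged. ∎

## 6. Proof of Theorem 3

We use the theorem of Cordier and Grenier [5] on the whole line. Given $k$, for small $\varepsilon$ there is a solution $\bar Z$ of $(1)_\varepsilon$ on $[0,T]\times\mathbb R$ with $\sup_t\|\bar Z-Z^0\|_{H^k}\le C\varepsilon^2$. The bound on the potential follows from the bound on the density through the Poisson equation. Fix $k$ large.

System (1) is invariant under

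$$
(\varrho,u,\varphi)(t,x)\mapsto(\ell\varrho,\,u,\,\varphi-\log\ell)(\sqrt\ell\,t,\sqrt\ell\,x),\qquad \ell>0 .
$$

The sheaths $S(t,\cdot)$ are therefore rescalings of a compact family of normalized sheaths with $j>c$ and $\phi_b>0$. Proposition 7 applies to them uniformly.

### Step 1. The approximate solution

Rescale $t$ and $x$ by $\varepsilon$. The equations become (1), on the time interval $[0,T/\varepsilon]$. Set

$$
Z_a=(\log\rho_a,u_a,\phi_a)=\bar Z(\varepsilon t,\varepsilon x)+S(\varepsilon t,x)-Z^0(\varepsilon t,0)+(0,0,d(t)e^x),
$$

where $d=O(\varepsilon^2)$ is chosen so that the boundary condition holds exactly.

Both $\bar Z$ and each frozen sheath are exact solutions. Moreover $\bar Z-Z^0(\varepsilon t,0)=O(\varepsilon s)$, and the sheath approaches its end state exponentially. So the residuals $R_i$ of $Z_a$, together with their first two $x$-derivatives, are $O(\varepsilon e^{-\mu_*s})$ for some $\mu_*>0$.

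Write $Z-Z_a=(r,v,\sigma)$, $u=u_a+v$ and $\theta_a=e^{-\phi_a}$. We solve

$$
\begin{gathered}
r_t+ur_x+v_x=-v(\log\rho_a)_x+R_1,\qquad v_t+uv_x+Kr_x-\sigma_x=-v\,\partial_xu_a+R_2,\\
\sigma_{xx}=\rho_a(e^r-1)+\theta_a(1-e^{-\sigma})+R_3,\qquad\sigma|_{x=0}=0,\qquad W|_{t=0}=0 .
\end{gathered}\tag{26}
$$

### Step 2. An energy inequality with a local error

Choose $\delta>0$ such that $u^0\ge c+2\delta$ within macroscopic distance $2\delta$ of the wall. Let $\psi$ be smooth, with $\psi(0)=0$, $0\le\psi'\le1$, $\psi'=1$ on $[0,\delta]$ and $\psi'=0$ on $[2\delta,\infty)$. For small $\beta<\mu_*$, put

$$
w=e^{\beta\psi(\varepsilon s)/\varepsilon},\qquad a=we^{-\Lambda/s},\qquad b=-a'=\big(\beta\psi'(\varepsilon s)+\Lambda s^{-2}\big)a,
$$

and

$$
J=|W|^2+|W_x|^2+|W_{xx}|^2+\sigma^2+\sigma_x^2,\qquad \mathcal D_*=\int w\,\psi'(\varepsilon s)\,J .
$$

We work on a time interval on which $\|W\|_{H^2_w}\le\varepsilon^{1/3}$. Since $\theta_a\ge c_0$ and $|w'|\le\beta w$, the Poisson equation gives $\|\sigma\|_{H^3_w}\le C(\|W\|_{H^2_w}+\varepsilon)$. For small $\varepsilon$ it follows that

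$$
|W|+|W_x|+|\sigma|\le C\varepsilon^{1/3}w^{-1/2}\le s^{-2}+\varepsilon .
$$

Apply Lemma 5 to $(W,\sigma)$ and to $(W_x,\sigma_x)$, with $\gamma=1/\varrho^0(\varepsilon t,\varepsilon x)$. The functions $\gamma\rho_a-1$ and $\gamma\theta_a-1$, the derivatives of $\gamma$, and the $x$-derivatives of $Z_a$ are all $O(s^{-2}+\varepsilon)$. Therefore

$$
|\mathcal R|+|\mathcal R_1|\le C(s^{-2}+\varepsilon)J+C\varepsilon e^{-\mu_*s}J^{1/2},
$$

with $C$ independent of $\Lambda$.

For $s\le2\delta/\varepsilon$ we have $u\ge c+\delta$. There $\mathcal F_++\delta_1\mathcal F_1\ge c_0J$ for a small fixed $\delta_1>0$, so a large $\Lambda$ absorbs the term $Cs^{-2}aJ$. For $s\ge2\delta/\varepsilon$, both $b$ and $s^{-2}a$ are $O(\varepsilon^2a)$.

The remaining terms in (19), and the wall term of $\mathcal F_1$, are controlled by

$$
\begin{aligned}
|(b\gamma)_{xx}|&\le(C\beta^2+C_\Lambda s^{-2})\,b+C_\Lambda\varepsilon a,\\
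|g_3|&\le C(s^{-2}+\varepsilon)(|r|+|\sigma|)+C\varepsilon e^{-\mu_*s},\\
\sigma_x(t,0)^2&\le C\int_{-1}^0(r^2+\sigma^2)\,dx+C\varepsilon^2 .
\end{aligned}
$$

Choose $\beta$ small, then $\Lambda$ large, then $L$ large, all independently of $\varepsilon$. The energy $\mathcal N=\int a(\mathcal E+\delta_1\mathcal E_1)$ is comparable to $\|W\|^2_{H^2_w}$ and satisfies

$$
\mathcal N'+c_0\mathcal D_*\le C\varepsilon\mathcal N+C\varepsilon^2+C\mathcal N_{\rm loc},\qquad \mathcal N_{\rm loc}=\int_{s\le L}(|W|^2+\sigma^2)\,dx.\tag{27}
$$

### Step 3. Removing the local error

Let $\tau=\varepsilon^{-1/2}$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,\delta/2]$ and supported in $[0,\delta)$. Fix a time $t$. For $t_0\in(-\tau,t)$, let $I=[t_0,t_0+\tau]\cap[0,t]$.

On $I$, regard $\chi(\varepsilon s)(W,\sigma)$ as a solution of the system linearized at the sheath frozen at the left endpoint of $I$. Its source $f$ contains four kinds of terms:

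- differences of coefficients, of size $O(\varepsilon s+\varepsilon\tau)$, multiplying the unknowns and their derivatives;
- commutators with the cutoff, with coefficients $O(\varepsilon)$;
- quadratic terms, each containing a factor $O(\varepsilon^{1/3})$;
- the residuals $R_i$.

Thus $f$ is supported in $s\le\delta/\varepsilon$, and

$$
|f|+|f_{1x}|+|f_{2x}|\le C\varepsilon^{1/3}s\,J^{1/2}+C\varepsilon e^{-\mu_*s}.
$$

Apply Proposition 7 with the weaker weight $e^{\beta s/2}$. For this weight, $[f]^2\le C\varepsilon^{2/3}\mathcal D_*+C\varepsilon^2$. The squared norm of the initial value is at most $C\mathcal D_*(t_0)$ if $t_0>0$, and is zero otherwise. Hence

$$
\int_I\mathcal N_{\rm loc}\le C\,\mathbf 1_{t_0>0}\,\mathcal D_*(t_0)+C\int_I\big(\varepsilon^{2/3}\mathcal D_*+\varepsilon^2\big).
$$

Integrate over $t_0\in(-\tau,t)$ and divide by $\tau$:

$$
\int_0^t\mathcal N_{\rm loc}\le C\sqrt\varepsilon\int_0^t\mathcal D_*+C\varepsilon^2t .
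$$

Insert this in the time integral of (27). For small $\varepsilon$ the dissipation absorbs the first term, leaving

$$
\mathcal N(t)\le C\varepsilon\int_0^t\mathcal N+C\varepsilon^2t .
$$

Gronwall's inequality gives $\|W\|_{H^2_w}\le C\sqrt\varepsilon$ for $t\le T/\varepsilon$. This improves the assumed bound $\varepsilon^{1/3}$, so the solution exists on all of $[0,T/\varepsilon]$. The elliptic estimate and Sobolev's inequality give $|Z-Z_a|\le C\sqrt\varepsilon$, which proves the theorem. ∎
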